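# Sharp asymptotics of higher criticism under dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent tests, the higher criticism statistic has a Gumbel null limit. We determine how much dependence this limit tolerates. For $p$ Gaussian test statistics whose correlations stay away from $\pm1$, it holds on the whole range $[1/p,1/2]$ of significance levels if and only if the correlation matrix satisfies $\|R\|_F^2=o(p\log\log p)$. Neither stationarity nor mixing is assumed. For a stationary Gaussian sequence no side condition is needed, and the criterion reads $\sum_{k\le p}\rho_k^2=o(\log\log p)$. For $t$-statistics with $2+\delta$ moments, we obtain the optimal exponent for the range of levels under polynomial mixing, and a shorter range under conditions on the correlations alone.

## 1. Introduction

In many large-scale testing problems, the evidence against the global null hypothesis is weak and is carried by a few of the individual tests. Donoho and Jin (2004) showed that higher criticism attains the detection boundary of Ingster (1997) for such alternatives. In applications the tests are correlated, so one needs to know when the critical values derived under independence remain valid.

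Let $T_1,\dots,T_p$ be test statistics, let $\pi_0(\lambda)=\mathbb P(|N(0,1)|\ge\lambda)$, and let $U_j=\pi_0(|T_j|)$ be the two-sided $p$-values. Put $N(\alpha)=\#\{j:U_j\le\alpha\}$, $X(\alpha)=N(\alpha)-p\alpha$, and
$$\mathrm{HC}(\alpha)=\frac{X(\alpha)}{\sqrt{p\alpha(1-\alpha)}},\qquad \mathrm{HC}_p^*=\sup_{\alpha\in[\alpha_1,\alpha_2]}\mathrm{HC}(\alpha).\tag{1}$$
Write $L=\log p$ and $\ell=\log\log p$. We call the range *admissible with width* $r\in(0,1]$ if $1/p\le\alpha_1<\alpha_2\le3/4$ and $\log(\alpha_2/\alpha_1)/L\to r$. The classical range $[1/p,1/2]$ has width one. For independent $N(0,1)$ statistics, the work of Jaeschke (1979) gives, for every $x$,
$$\mathbb P\big(\mathrm{HC}_p^*\le u_p(x)\big)\to\exp\Big(-\frac{r}{2\sqrt\pi}e^{-x}\Big),\qquad u_p(x)=\frac{2\ell+\frac12\log\ell+x}{\sqrt{2\ell}}.\tag{2}$$

The closest earlier work is Qiu (2025). It assumes stationarity, $\beta$-mixing at a stretched exponential rate, and summable correlations bounded by some $\rho_1<1$. For Gaussian statistics it proves (2) on the trimmed range $[L^c/p,L^{-d}]$ with $c,d$ large. For $t$-statistics from $n=p^\theta$ observations with $2+\delta$ moments, it proves (2) on $[L^c/p,p^{-d}]$ when $d>(1-\delta\theta)\vee\rho_1^2$.

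Before that, Zhong, Chen and Xu (2013) treated dependent $z$-statistics on a range trimmed by powers of $p$, and Delaigle, Hall and Jin (2011) studied independent $t$-statistics. Hall and Jin (2008) showed that strong dependence changes the order of the statistic. Functional limit theorems for the unweighted empirical process of Gaussian variables were given by Dehling and Taqqu (1989), Csörgő and Mielniczuk (1996), and Delattre and Roquain (2016). They do not reach the small levels that determine (2).

We improve the limit laws of Qiu (2025) in three ways.

1. For Gaussian statistics we remove the trimming, stationarity, mixing and summability, and give a necessary and sufficient condition for (2) (Theorem 3). For stationary sequences the characterization is unconditional (Corollary 1).
2. For $t$-statistics we remove the restriction $d>\rho_1^2$, the lower trimming, stationarity and summability, and we need only polynomial mixing. We also show that the remaining threshold $1-\delta\theta$ is optimal (Theorem 5).
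3. On a shorter range, we prove (2) for $t$-statistics with no mixing condition (Theorem 6).

The key observation is that only the few statistics near a given threshold affect the fluctuations at that threshold. The operator norm of their correlation submatrix can be controlled by $\|R\|_F$, and this replaces blocking.

Section 2 states the approximation theorems and Section 3 the limit laws. The limit laws are proved in Sections 4–7, the approximation theorems in Sections 8–9, and the lemmas in Section 10.

## 2. Gaussian approximation theorems

Constants $C,c>0$ may change from line to line and depend only on parameters held fixed as $p\to\infty$. Let $Z\sim N(0,1)$ and $\|f\|_q=\|f(Z)\|_q$. For a function $\psi$ on $\mathbb R^m$, let $\|\psi\|_{(k)}$ be the largest supremum norm of its partial derivatives of order $k$.

Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. For $a\in(0,3/4]$ and $h\in(0,1/2]$, define
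$$g_{a,h}(u)=\eta\Big(\frac{u-(1-h)a}{ha}\Big),\qquad f_{a,h}(x)=g_{a,h}(\pi_0(|x|)),\qquad F_{a,h}=\frac{\sum_j\big(g_{a,h}(U_j)-\int_0^1g_{a,h}\big)}{\sqrt{pa(1-a)}}.$$
The function $f_{a,h}$ is smooth and even, and Mills' ratio gives
$$|f_{a,h}^{(k)}(x)|\le Ch^{-k}\log^{k/2}(e/a)\,1\{\pi_0(|x|)\le a\},\qquad k=1,2,3.\tag{3}$$
Let $\omega(a,h)=\sup\{|X(\alpha)-X(\alpha')|:\alpha,\alpha'\in[0,a],\ |\alpha-\alpha'|\le ha\}$. The function $g_{a,h}$ is an average of the indicators $1_{[0,\alpha]}$ over the *cell* $\alpha\in[(1-h)a,a]$. Hence, for every $\alpha$ in this cell and every $a'\ge a$,
$$\big|X(\alpha)-\sqrt{pa(1-a)}\,F_{a,h}\big|\le\omega(a',h).\tag{4}$$

Now let $T\sim N(0,R)$, where $R=(\rho_{jk})$ is a correlation matrix that may be singular and may depend on $p$. Fix $\rho_0\in[1/2,1)$, put $\kappa=(1-\rho_0)/(1+\rho_0)$, and define
$$s_p=\frac1p\sum_{j,k}\rho_{jk}^2,\qquad \Gamma_p=\max_j\sum_{k\ne j:\,|\rho_{jk}|>\rho_0}(1-|\rho_{jk}|)^{-1/4},\qquad Q=s_p+\Gamma_p.$$
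Thus $\Gamma_p$ is a weighted count of the near-duplicates of one statistic. It vanishes when all off-diagonal correlations are at most $\rho_0$ in absolute value.

**Theorem 1.** *Let $a_1,\dots,a_m\in[a_-,a_+]\subset[1/p,3/4]$, $F=(F_{a_i,h})_{i\le m}$, and $G\sim N(0,\Sigma)$ in $\mathbb R^m$. For every $\psi\in C^2$ with bounded first and second derivatives,*
$$|\mathbb E\psi(F)-\mathbb E\psi(G)|\le Cm^2\|\psi\|_{(2)}\Big\{\|\operatorname{cov}F-\Sigma\|_{\max}+\frac{Q\log^2(e/a_-)}{h^4}\Big(\sqrt{\frac{Q}{pa_-}}+a_+^{\kappa/2}\Big)\Big\}.$$

**Theorem 2.** *For $a\in[1/p,1]$ and $h\in(0,1]$,*
$$\|\omega(a,h)\|_2\le C\sqrt{pa}\,\big(Q^{1/2}h^{\kappa/2}+Q(pa)^{-\kappa/3}\big).$$

In both theorems $C$ depends only on $\rho_0$ and $\eta$.

### 2.1. Proof sketch of Theorems 1 and 2

Theorem 1 uses the second order Poincaré method of Chatterjee (2009) and Nourdin, Peccati and Reinert (2009). We use its $L^1$ form, which involves only pairs of statistics.

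For Theorem 2 we condition on the leading principal components, a device used in multiple testing by Fan, Han and Gu (2012). Here the spectral cutoff changes with the chaining scale. The remaining part has bounded spectrum and satisfies a Bernstein inequality. Both proofs use the following standard consequences of hypercontractivity.

**Lemma 1.** *Let $Z,Z'$ be jointly normal and standard, with correlation $\rho$. Let $|\rho|\le\bar\rho$ with $\bar\rho\in[1/2,1]$, and let $f,g$ be square integrable.*

*(i) $\mathbb E|f(Z)g(Z')|\le\|f\|_{1+\bar\rho}\|g\|_{1+\bar\rho}$.*

*(ii) If $f,g$ are even, then $|\operatorname{cov}(f(Z),g(Z'))|\le4\rho^2\|f\|_{1+\bar\rho}\|g\|_{1+\bar\rho}$.*

*(iii) If $f$ is odd, then $|\mathbb Ef(Z)f(Z')|\le|\rho|\,\|f\|_2^2$.*

## 3. Higher criticism asymptotics

Our main result concerns $T\sim N(0,R)$.

**Theorem 3.** *Suppose that $\Gamma_p=o(\log\log p)$ for some fixed $\rho_0$. This holds in particular if $\limsup_p\max_{j\ne k}|\rho_{jk}|<1$. The following are equivalent:*

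*(i) $s_p=o(\log\log p)$;*

*(ii) the limit (2) holds on every admissible range;*

*(iii) the limit (2) holds on $[1/p,1/2]$.*

Necessity follows from a lower bound that requires no assumption on $R$.

**Theorem 4.** *There are absolute constants $c,C>0$ with the following property. If $y\ge1$, $p\,\pi_0(\sqrt{1+y})\ge1$, and the range contains $[1/p,2/5]$, then*
$$\mathbb P\big(\mathrm{HC}_p^*\ge cy\sqrt{s_p}\big)\ge e^{-Cy^2}.$$

Some restriction on near-duplicates is needed in Theorem 3. If $T_{2j}=T_{2j-1}$ and different pairs are independent, then $s_p\le2$ but $\mathrm{HC}_p^*/\sqrt\ell\to2$ in probability. For a stationary sequence, however, the restriction follows from (i).

**Corollary 1.** *Let $(T_j)_{j\ge1}$ be any stationary sequence of jointly Gaussian $N(0,1)$ variables, with $\rho_k=\mathbb ET_1T_{1+k}$. Then (2) holds on $[1/p,1/2]$ if and only if*
$$\sum_{k\le p}\rho_k^2=o(\log\log p).$$
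*In that case it holds on every admissible range.*

For example, (2) holds if $\rho_k=o((k\log k)^{-1/2})$, which allows long memory. It fails on $[1/p,1/2]$ if $\rho_k\asymp(k\log k)^{-1/2}$.

### 3.1. Higher criticism $t$-statistic

Let $Y_1,\dots,Y_n$ be i.i.d. in $\mathbb R^p$, with a law that may depend on $n$ and with correlation matrix $R$. Let $T_j$ be the one-sample $t$-statistic of the $j$th coordinate, with $0/0=0$. Since $T_j$ is scale invariant, we assume
$$\mathbb EY_{ij}=0,\qquad\mathbb EY_{ij}^2=1,\qquad\mathbb E|Y_{ij}|^{2+\delta}\le C_0\tag{5}$$
for fixed $\delta\in(0,1]$ and $C_0$. Ranges in this subsection are admissible with $\alpha_2\le1/2$. Let $\beta(k)$ be the supremum over $j$ of the $\beta$-mixing coefficient between $(T_1,\dots,T_j)$ and $(T_{j+k},\dots,T_p)$.

**Theorem 5.** *(i) Assume (5), $\max_{j\ne k}|\rho_{jk}|\le\rho_1<1$, and $\beta(k)\le Ck^{-b}$ for some $b>8/(1-\rho_1)$. Then (2) holds whenever*
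$$p\alpha_2\,(\log p)^{2+\delta}\log\log p=o(n^\delta).$$
*In particular, if $n\asymp p^\theta$, it holds on $[1/p,p^{-d}]$ for every $d\in(0,1)$ with $d>1-\delta\theta$. It holds on $[1/p,1/2]$ if $\delta\theta>1$.*

*(ii) Let $n\asymp p^\theta$ and $0<d<1-\delta\theta$. There are laws with independent coordinates satisfying (5) for which (2) fails on $[1/p,p^{-d}]$. For these laws the limit has $\delta\theta$ in place of the width $1-d$.*

The mixing assumption can be dropped at the price of a shorter range.

**Theorem 6.** *Assume (5), $\Gamma_p=o(\log\log p)$, and $p\alpha_2\le n^{\delta/30}$. If $s_p=o(\log\log p)$, then (2) holds. When the range is $[1/p,1/2]$, the converse also holds.*

Theorem 6 compares the $p\alpha_2$ largest $t$-statistics jointly with Gaussian ones. Related comparisons appear in Liu and Xie (2019) for logarithmically many $p$-values, and in Ding et al. (2025) and Song and Feng (2026) for a single order statistic. We do not claim that the exponent $\delta/30$ is sharp. We have not been able to reach the exponent $\delta$ of Theorem 5 without mixing, and we do not study rates of convergence.

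### 3.2. Extension for multi-level thresholding $t$-statistic

Let $M=\sqrt{2L}$, and let $\mu_0(\lambda)$ and $\sigma_0^2(\lambda)$ be the mean and variance of $Z^21\{\lambda\le|Z|\le M\}$. The statistic of Zhong, Chen and Xu (2013), in the truncated form of Qiu (2025), is
$$\mathrm{MT}_p^*=\sup_{\lambda:\,\pi_0(\lambda)\in[\alpha_1,\alpha_2]}\frac{\sum_j\big(T_j^21\{\lambda\le|T_j|\le M\}-\mu_0(\lambda)\big)}{\sqrt p\,\sigma_0(\lambda)}.$$

**Corollary 2.** *Under the conditions of Theorem 5(i), if $\alpha_2\le p^{-d}$ for some $d>0$, then $\mathrm{MT}_p^*$ also satisfies (2).*

## 4. Proof of Theorems 3 and 4 and Corollary 1

The next lemma separates the range into a central part and two edges. Let $\Sigma^0$ be the covariance matrix that $F=(F_{a_i,h})_{i\le m}$ would have if the $U_j$ were independent and uniform, and let $G^0\sim N(0,\Sigma^0)$.

**Lemma 2.** *Let $U_1,\dots,U_p$ be uniform with arbitrary dependence. Suppose that for some $c>0$ and all large $p$:*

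*(a) $\|\omega(a,h)\|_2\le L\sqrt{pa}\,(h^c+(pa)^{-c})$ for all $a\in[1/p,1]$ and $h\in(0,1]$.*

*Suppose also that for every $B\ge1$ there are $a_-,a_+$ with $L^B\le pa_-=p^{o(1)}$ and $a_+=p^{-o(1)}$ such that:*

*(b) $\mathbb E\psi(F)-\mathbb E\psi(G^0)\to0$ whenever $h=L^{-B}$, $m\le2L^{B+1}$, all $a_i\in[a_-,a_+]$, and $\|\psi\|_{(k)}=O(L^3)$ for $k\le3$;*

*(c) the positive part of the supremum of $\mathrm{HC}$ over $[1/p,a_-]\cup[a_+,3/4]$ is $o_{\mathbb P}(\sqrt\ell)$.*

*Then (2) holds on every admissible range.*

Steps 1–4 prove (i)$\Rightarrow$(ii) in Theorem 3, so in these steps $Q=o(\ell)$. Theorem 2 gives (a) with $c=\kappa/3$. Given $B$, we take $a_-=L^{12B+20}/p$ and $a_+=e^{-\ell^6}$.

#### Step 1: Covariances

Let $\bar\rho_{jk}=|\rho_{jk}|\vee\rho_0$, $\kappa_{jk}=(1-\bar\rho_{jk})/(1+\bar\rho_{jk})$, and $\varepsilon(a)=p^{-1}\sum_{j\ne k}\rho_{jk}^2a^{\kappa_{jk}}$. Lemma 1(ii) gives
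$$|\operatorname{cov}(F_{a_i,h},F_{a_{i'},h})-\Sigma^0_{ii'}|\le C\varepsilon(a_i\vee a_{i'}).\tag{6}$$
For a pair with $|\rho_{jk}|>\rho_0$ we have $\kappa_{jk}\ge(1-|\rho_{jk}|)/2\ge Q^{-4}/2$, and each row contains at most $\Gamma_p$ such pairs. Using also $e^{-x}\le x^{-1/4}$, we get for $t>0$
$$\varepsilon(e^{-t})\le CQt^{-1/4},\qquad\varepsilon(e^{-t})\le Q\exp(-\kappa t/Q^4).\tag{7}$$
In particular, $\varepsilon(a_+)$ is smaller than every power of $1/L$.

#### Step 2: The central range

By Theorem 1 and (6), the difference in (b) is at most
$$CL^{2B+5}\big\{\varepsilon(a_+)+\ell L^{4B+2}\big(\ell^{1/2}L^{-6B-10}+e^{-\kappa\ell^6/2}\big)\big\}\to0.$$

#### Step 3: The largest levels

Split $[a_+,3/4]$ into its intersections with the blocks $(2^{-i},2^{1-i}]$, $1\le i\le2\ell^6$. Put $h_i=i^{-2/\kappa}/2$. By Theorem 2,
$$\mathbb E\max_i\frac{\omega(2^{1-i},h_i)^2}{p2^{1-i}}\le CQ\sum_ii^{-2}+o(1)=o(\ell).$$
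Cover the $i$th block by $O(1/h_i)$ cells of bandwidth $h_i$ whose right endpoints lie in the block. By (4), it suffices to bound the maximum of the corresponding variables $F_{a,h_i}$.

By (6) and (7), such a variable has variance $\sigma^2\le C(1+Qi^{-1/4})$. Fix $\epsilon>0$ and put $y=\epsilon\sqrt\ell$. Theorem 1 with $m=1$, $\Sigma=\sigma^2$ and $\psi(x)=1-\eta(x/y-1)$ gives
$$\mathbb P(F_{a,h_i}\ge2y)\le e^{-cy^2}+e^{-ci^{1/4}y^2/Q}+\frac{CQ}{y^2}\,i^C\big(p^{-1/5}+2^{-\kappa i/2}\big).$$
Multiply by the number $O(i^{2/\kappa})$ of cells and sum over $i\le2\ell^6$. The first term contributes at most $C\ell^Ce^{-c\epsilon^2\ell}\to0$. The other two contributions tend to zero because $Q/y^2\to0$. This proves (c) on $[a_+,3/4]$.

#### Step 4: The smallest levels

We compare $T$ with $T^0\sim N(0,I)$ by normal comparison (Leadbetter, Lindgren and Rootzén, 1983, Chapter 4). Let $m=\lceil pa_-\rceil$, $a=(m+1)/p$, $y=\epsilon\sqrt\ell$, $f_i=f_{(i+1)/p,\,1/(i+1)}$, and
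$$H(x)=\prod_{i\le m}\eta\Big(\sum_jf_i(x_j)-i-y\sqrt i\Big).$$
If $H(T)>0$, then $N(i/p)\le i+y\sqrt i+1$ for all $i\le m$. Hence $\mathrm{HC}\le C(y+1)$ on $[1/p,a_-]$, and it suffices to show that $\mathbb EH(T)\to1$.

Under independence, $X(\alpha)/(1-\alpha)$ is a martingale. Doob's inequality gives $\mathbb E\sup_{\alpha\le a'}X(\alpha)^4\le C(pa')^2$ for $a'\in[1/p,1/2]$. Summing over $O(\ell)$ dyadic blocks gives $\sup_{[1/p,a]}|\mathrm{HC}|=O_{\mathbb P}(\ell^{1/4})$. Therefore $\mathbb EH(T^0)\to1$.

For $j\ne k$, (3) gives $|\partial_j\partial_kH(x)|\le L^C1\{\pi_0(|x_j|)\le a,\ \pi_0(|x_k|)\le a\}$. Gaussian interpolation between $I$ and $R$, together with Lemma 1(i), yields
$$|\mathbb EH(T)-\mathbb EH(T^0)|\le L^C\sum_{j\ne k}|\rho_{jk}|\,a^{2/(1+|\rho_{jk}|)}\le L^C\big(p^{3/2}s_p^{1/2}a^{8/5}+4pa\,\varepsilon(a)\big).$$
The two terms come from $|\rho_{jk}|\le1/4$, where we used the Cauchy–Schwarz inequality, and from $|\rho_{jk}|>1/4$. Since $pa\le L^C$, the bound tends to zero by (7). This completes (c) and proves (i)$\Rightarrow$(ii).

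#### Step 5: The lower bound

We now prove Theorem 4. Let $\pi_0(\lambda_0)=2/5$, so that $\lambda_0<1$. Define
$$f(x)=\int_{\lambda_0}^{\sqrt{1+y}}2\lambda\,1\{|x|\ge\lambda\}\,d\lambda,\qquad S=\sum_j\big(f(T_j)-\mathbb Ef(Z)\big).$$
Since $\pi_0(\lambda)\le e^{-\lambda^2/2}$,
$$S=\int_{\lambda_0}^{\sqrt{1+y}}2\lambda X(\pi_0(\lambda))\,d\lambda\le4\sqrt p\,(\mathrm{HC}_p^*)_+.\tag{8}$$

Let $t=y/\|R\|_F$, and let $\mathbb P'$ be the law $N(0,R')$ with $R'=R+tR^2$. In terms of the eigenvalues $\mu_i$ of $R$, the relative entropy of $\mathbb P'$ with respect to $\mathbb P$ is
$$\tfrac12\sum_i\big(t\mu_i-\log(1+t\mu_i)\big)\le y^2/4.$$
Since $R^2\preceq\|R\|_FR$, the variances $v_j=R'_{jj}$ lie in $[1,1+y]$. Also $\sum_j(v_j-1)=y\|R\|_F$ and $\|R'\|_F\le2y\|R\|_F$.

For $v\in[1,1+y]$, the difference $f(\sqrt vZ)-f(Z)$ is nonnegative, and it equals $(v-1)Z^2$ when $\lambda_0\le|Z|\le1$. Hence $\mathbb E'S\ge c_0y\|R\|_F$ for an absolute $c_0>0$. Since $0\le f(x)\le x^2$, Lemma 1(ii) with $\bar\rho=1$ gives $\operatorname{var}'S\le12\|R'\|_F^2\le48y^2\|R\|_F^2$.

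By Cantelli's inequality, the event $A=\{S\ge c_0y\|R\|_F/2\}$ has $\mathbb P'(A)\ge c_1$ for an absolute $c_1>0$. The entropy inequality
$$\mathbb P'(A)\log\frac1{\mathbb P(A)}\le\frac{y^2}4+\log2$$
then gives $\mathbb P(A)\ge e^{-Cy^2}$. With (8), this proves Theorem 4.

Suppose $s_p\ge\epsilon\ell$ along a subsequence. A large fixed $y$ shows that $\mathbb P(\mathrm{HC}_p^*\ge2\sqrt\ell)$ stays bounded away from zero along it, which contradicts (2). Thus (iii)$\Rightarrow$(i). Since (ii)$\Rightarrow$(iii) is trivial, Theorem 3 is proved. ∎

#### Step 6: Stationary sequences

Let $\sigma_p=\sum_{k=0}^p\rho_k^2$. Since $\frac12\sigma_{\lfloor p/2\rfloor}\le s_p\le2\sigma_p$, the condition of Corollary 1 is equivalent to $s_p=o(\ell)$. Necessity follows from Step 5. For sufficiency we show that $\Gamma_p=o(\ell)$ with $\rho_0=1/2$.

The number $\theta_k=\arccos|\rho_k|$ is the angle between the lines spanned by $T_1$ and $T_{1+k}$ in $L^2$. By stationarity, $\theta_{k+k'}\le\theta_k+\theta_{k'}$.

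Let $A_m=\{0\le k\le p:\theta_k\le\pi/(3m)\}$. The $m$-fold sumset of $A_m$ has at least $m(|A_m|-1)$ elements. All of them lie in $[0,mp]$ and satisfy $|\rho_k|\ge1/2$. Therefore
$$|A_m\setminus\{0\}|\le4\sigma_{p^2}/m,\qquad m\le p.$$
In particular, $A_p=\{0\}$ for large $p$. On $A_m\setminus A_{2m}$ we have $(1-|\rho_k|)^{-1/4}\le C\sqrt m$. Summing over $m=1,2,4,\dots$ gives $\Gamma_p\le C\sigma_{p^2}=o(\ell)$. ∎

## 5. Proof of Theorem 5

Admissibility gives $p\alpha_2\ge p^{r+o(1)}$. Hence $L=O(\log n)$ in Theorems 5 and 6. We use two lemmas.

**Lemma 3.** *Assume (5) and $L=O(\log n)$. The following hold uniformly in $\alpha\in[p^{-2},1]$.*

*(i) $|\mathbb P(U_j\le\alpha)/\alpha-1|<\epsilon_p:=CL^{1+\delta/2}n^{-\delta/2}$.*

*(ii) If $|\rho_{jk}|\le\rho_1$ and $0<\vartheta<(1-\rho_1)/(1+\rho_1)$, then $\mathbb P(U_j\le\alpha,U_k\le\alpha)\le C\alpha^{1+\vartheta}$.*

**Lemma 4.** *Let $U_1,\dots,U_p$ be uniform, with mixing coefficients $\beta(k)\le Ck^{-b}$. Suppose that $\mathbb P(U_j\le a,U_k\le a)\le Ca^{1+\vartheta}$ for $j\ne k$ and $a\in[1/p,1]$, where $\vartheta\in(0,1)$ and $b\ge4(1+\vartheta)/\vartheta$. Then (2) holds on every admissible range, and $\sup_{[1/(2p),3/4]}|\mathrm{HC}|=O_{\mathbb P}(L^{1/4})$.*

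#### Step 1: Passing to uniform $p$-values

Let $G_j$ be the distribution function of $U_j$. With auxiliary independent uniform variables $\xi_j$, put
$$U_j'=G_j(U_j-)+\xi_j\big(G_j(U_j)-G_j(U_j-)\big).$$
The $U_j'$ are uniform, and their mixing coefficients are at most $\beta(k)$. Moreover,
$$\{U_j'<G_j(\alpha)\}\subset\{U_j\le\alpha\}\subset\{U_j'\le G_j(\alpha)\}.$$
Primes denote quantities built from the $U_j'$. Lemma 3(i) gives
$$N'((1-\epsilon_p)\alpha)\le N(\alpha)\le N'((1+\epsilon_p)\alpha).\tag{9}$$
It also gives $\{U_j'\le a\}\subset\{U_j\le2a\}$ for $a\in[1/p,1/2]$. Since $b>8/(1-\rho_1)$, we can choose $\vartheta$ in Lemma 3(ii) with $b\ge4(1+\vartheta)/\vartheta$. So Lemma 4 applies to the $U_j'$.

By (9), $\mathrm{HC}_p^*$ lies between the suprema of $\mathrm{HC}'$ over $[\alpha_1,\alpha_2/2]$ and over $[\alpha_1,3\alpha_2/2]$, up to factors $1+O(\epsilon_p)$ and additive errors $O(\epsilon_p\sqrt{p\alpha_2})$. Both ranges are admissible with width $r$. By assumption, $\epsilon_p\sqrt{p\alpha_2}=o(\ell^{-1/2})$, and hence also $\epsilon_p=o(1/\ell)$. This proves (i).

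#### Step 2: Optimality

Let the $Y_{ij}$ be independent. Each equals $\pm\sqrt n$, with a fair sign, with probability $n^{-1-\delta/2}$, and is $N(0,1)$ otherwise. After rescaling, (5) holds.

Let $J$ be the number of values $\pm\sqrt n$ in a column. Then $\mathbb P(J\ge1)\sim n^{-\delta/2}$ and $\mathbb P(J\ge2)\le n^{-\delta}$. Let $\alpha=\pi_0(\lambda)\in[1/p,p^{-d}]$. We use the self-normalized form (13) of the event $\{U_j\le\alpha\}$, given in Section 10.3.

- Given $J=0$, the statistic has Student's law, and the event has probability $\alpha(1+O(\lambda^4/n))$.
- Given $J=1$, the sum of squares exceeds $3n/2$ except with probability $e^{-cn}$. The Gaussian part of the sum must then exceed $(x_\lambda\sqrt{3/2}-1)\sqrt n$ in absolute value. So the probability is $o(\alpha)$.
- Given $J\ge2$, Hoeffding's inequality for the random signs bounds the probability by $2e^{-x_\lambda^2/2}\le C\lambda\alpha$.

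Hence $G_j(\alpha)\le(1-\frac12n^{-\delta/2})\alpha$ for large $n$. Thus $N(\alpha)\le N'((1-\frac12n^{-\delta/2})\alpha)$, where the $U_j'$ are now independent.

Take $d<d'<1-\delta\theta$. Uniformly on $[p^{-d'},p^{-d}]$,
$$\mathrm{HC}(\alpha)\le O_{\mathbb P}(L^{1/4})-cp^{(1-d'-\delta\theta)/2}\to-\infty.$$
On $[1/p,p^{-d'}]$ we have $\mathrm{HC}\le\mathrm{HC}'$. So the lower limit of $\mathbb P(\mathrm{HC}_p^*\le u_p(x))$ is at least the limit in (2) with $r=1-d'$. By part (i), the upper limit is at most the limit with $r=1-d''$, for any $d''\in(1-\delta\theta,1)$. Letting $d'$ and $d''$ tend to $1-\delta\theta$ proves (ii). ∎

## 6. Proof of Theorem 6

#### Step 1: A smooth test function

Put $\nu=p\alpha_2$ and $\Delta=1/(pL)$. Let $a_l=\alpha_1+l\Delta$ and $f_l=f_{a_l,\Delta/a_l}$. Take $m$ with $|a_m-\alpha_2|\le2\Delta$, so that $m\le2\nu L$. For $0\le u\le2\sqrt\ell$, define
$$H_0(x)=\prod_{l=1}^m\eta\Big(L\Big[\sum_jf_l(x_j)-pa_l-u\sqrt{pa_l(1-a_l)}\Big]\Big).$$
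Write $\mathrm{HC}_x^*[a]$ for the statistic (1) computed from $x\in\mathbb R^p$ on $[\alpha_1,a]$. Monotonicity of $N$ gives
$$1\{\mathrm{HC}_x^*[a_m]\le u\}\le H_0(x)\le1\{\mathrm{HC}_x^*[a_{m-1}]\le u+C\sqrt\ell/L\}.$$

We will show that $\mathbb EH_0(T)-\mathbb EH_0(\tilde T)\to0$, where $\tilde T\sim N(0,R)$. Apply this once with $a_m\le\alpha_2$ and once with $a_{m-1}\ge\alpha_2$. Both assertions then follow from Theorems 3 and 4 for $\tilde T$.

Let $\pi_0(\lambda_*)=a_m$. Each $f_l$ vanishes on $(-\lambda_*,\lambda_*)$, and $pe^{-\lambda_*^2/2}\le C\nu\sqrt L$. By (3), $|f_l^{(k)}|\le C(\nu L^2)^k$ for $k\le3$.

#### Step 2: Removing the denominators

Let $\tau=n^{1/2-\delta/8}$ and $\hat Y_{ij}=Y_{ij}1\{|Y_{ij}|\le\tau\}$. Put $w_{ij}=n^{-1/2}(\hat Y_{ij}-\mathbb E\hat Y_{ij})$ and $W_j=\sum_iw_{ij}$. Bernstein's inequality gives
$$\mathbb P(|W_j|\ge x)\le Ce^{-x^2/2},\qquad0\le x\le2\sqrt L,\tag{10}$$
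and the same bound holds when one summand is fixed.

Let $E_j$ be the event that column $j$ has an entry exceeding $\tau$ in absolute value. By (5), $n\mathbb P(|Y_{1j}|>\tau)\le Cn^{-\delta/8}$. By the Cauchy–Schwarz inequality, adding one observation increases the squared self-normalized sum by at most one. Conditioning on the large entry and using (10), (13) and (14), we get
$$\sum_j\mathbb P\big(E_j,\ |T_j|\vee|W_j|\ge\lambda_*\big)\le Cn^{-\delta/8}\nu\sqrt L\to0.$$
So, with probability tending to one, these columns contribute to neither $H_0(T)$ nor $H_0(W)$.

Next, $\sqrt n\,|\mathbb E\hat Y_{ij}|\le Cn^{-\delta/4}$. By Bernstein's inequality, with probability tending to one,
$$\max_j|W_j|\le2\sqrt L,\qquad\max_j\Big|\frac1n\sum_i\hat Y_{ij}^2-1\Big|\le Cn^{-\delta/8}\sqrt L.$$
On this event, $|T_j-W_j|\le Cn^{-\delta/8}L$ for all remaining columns. Only $O_{\mathbb P}(\nu\sqrt L)$ columns have $|T_j|\vee|W_j|\ge\lambda_*$. Therefore
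$$|H_0(T)-H_0(W)|=O_{\mathbb P}(\nu^3L^Cn^{-\delta/8})=o_{\mathbb P}(1).$$

#### Step 3: Gaussian comparison

We adapt the interpolation and stability argument of Chernozhukov, Chetverikov and Kato (2013). Let
$$\gamma(t)=\frac{\cosh Lt}{\cosh Lt+\cosh L\lambda_*},\qquad H(x)=H_0(x)\,\eta\Big(\frac{\sum_j\gamma(x_j)}{\nu L}-1\Big).$$
Then $|\gamma^{(k)}|\le CL^k\gamma$ for $k\le3$, and $\gamma\ge1/2$ on the support of every $f_l$. Also $\gamma(t)\le1\wedge2e^{L(|t|-\lambda_*)}$. Together with (10), this gives $\mathbb E\sum_j\gamma(W_j)\le C\nu\sqrt L$, and likewise for $\tilde T$. So $H=H_0$ at $W$ and at $\tilde T$ with probability tending to one.

For $k\le3$, the chain rule gives
$$|\partial_{j_1}\cdots\partial_{j_k}H(x)|\le C(m\nu L^3)^k\,1\Big\{\sum_j\gamma(x_j)\le2\nu L\Big\}\prod_{j\in\{j_1,\dots,j_k\}}\gamma(x_j).$$
A shift of at most $1/L$ changes $\gamma$ by a bounded factor. Hence, for every $x$,
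$$\sum_{j_1,\dots,j_k}\ \sup_{|y|_\infty\le1/L}|\partial_{j_1}\cdots\partial_{j_k}H(x+y)|\le\nu^{3k}L^C.$$

Take $\tilde T$ independent of $W$ and differentiate $\mathbb EH(\sqrt t\,W+\sqrt{1-t}\,\tilde T)$ in $t$. Integrate by parts in $\tilde T$. Expand in each summand $w_i$ of $W$, which is centered, is independent of the others, and has $|w_i|_\infty\le1/L$. The derivative is at most
$$L^C\Big(\nu^6\|\operatorname{cov}W-R\|_{\max}+\nu^9n\max_j\mathbb E|w_{1j}|^3\Big)\le L^C\big(\nu^6\tau^{-\delta}+\nu^9\tau^{1-\delta}n^{-1/2}\big).$$
This tends to zero, since $\tau^{-\delta}\le n^{-3\delta/8}$, $\tau^{1-\delta}n^{-1/2}\le n^{-\delta/2}$ and $\nu\le n^{\delta/30}$. ∎

## 7. Proof of Corollary 2

By Lemma 3(i), with probability tending to one no $|T_j|$ exceeds $M$. On that event, the numerator of the statistic at level $\lambda$ equals
$$\lambda^2X(\pi_0(\lambda))+\int_\lambda^M2xX(\pi_0(x))\,dx+M^2p\pi_0(M).$$
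The last term is $O(L^{1/2})$. By (9) and Lemma 4, the part of the integral where $\pi_0(x)\ge1/p$ is $O_{\mathbb P}(L^{1/4})\sqrt{p\pi_0(\lambda)}$. On the remaining part, $|X|\le N(1/p)+1=O_{\mathbb P}(1)$ and $\int2x\,dx=O(\ell)$.

Throughout the range, $\lambda^2\asymp L$ and $\sigma_0^2(\lambda)=\lambda^4\pi_0(\lambda)(1+O(L^{-1/2}))$. Hence
$$\mathrm{MT}_p^*=(1+O(L^{-1/2}))\,\mathrm{HC}_p^*+O_{\mathbb P}(L^{-1/2}),$$
and Theorem 5(i) applies. ∎

## 8. Proof of Theorem 1

#### Step 1: A Stein kernel

Put $f_i=f_{a_i,h}$, $c_i=(pa_i(1-a_i))^{-1/2}$ and $\Lambda=h^{-2}\log(e/a_-)$. Let $(P_t)$ be the Ornstein–Uhlenbeck semigroup, and set $\tilde f_i=\int_0^\infty e^{-t}P_tf_i'\,dt$. Then
$$x\tilde f_i(x)-\tilde f_i'(x)=f_i(x)-\mathbb Ef_i(Z),\qquad\tilde f_i'=\int_0^\infty e^{-2t}P_tf_i''\,dt.$$
Each $P_t$ preserves parity and contracts every $L^q$. So by (3), both $u=f_i'$ and $u=\tilde f_i$ are odd and satisfy
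$$\|u\|_q+\|u'\|_q\le C\Lambda a_i^{1/q},\qquad1\le q\le\infty.\tag{11}$$

Apply functions to $T$ coordinatewise. Gaussian integration by parts gives, for smooth $\varphi$,
$$\mathbb E[F_i\varphi(F)]=\sum_{i'}\mathbb E[\tau_{ii'}\partial_{i'}\varphi(F)],\qquad\tau_{ii'}=c_ic_{i'}\,\tilde f_i(T)^\top Rf_{i'}'(T).$$
In particular, $\mathbb E\tau=\operatorname{cov}F$. Take $G$ independent of $F$ and differentiate $\mathbb E\psi(\sqrt tF+\sqrt{1-t}\,G)$ in $t$. This yields
$$|\mathbb E\psi(F)-\mathbb E\psi(G)|\le\tfrac12\|\psi\|_{(2)}\sum_{i,i'}\mathbb E|\tau_{ii'}-\Sigma_{ii'}|.\tag{12}$$

#### Step 2: Concentration of the kernel

Write $T=R^{1/2}\xi$ with $\xi\sim N(0,I)$. We use the inequality $\mathbb E|\Psi(\xi)-\mathbb E\Psi(\xi)|\le\sqrt{\pi/2}\;\mathbb E|\nabla\Psi(\xi)|$ for Lipschitz $\Psi$ (Pisier, 1986). Let $u=\tilde f_i$, $v=f_{i'}'$ and $\Psi=u(T)^\top Rv(T)$. Then
$$\nabla\Psi=A_uR^{1/2}v(T)+A_vR^{1/2}u(T),\qquad A_u=R^{1/2}\operatorname{diag}(u'(T))R^{1/2}.$$

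By Lemma 1(iii) and (11),
$$\mathbb E|R^{1/2}v(T)|^2\le ps_p\|v\|_2^2\le C\Lambda^2ps_pa_{i'}.$$
Let $D=\operatorname{diag}|u'(T)|$, so that $\|A_u\|_{\rm op}\le\|D^{1/2}RD^{1/2}\|_{\rm op}$. Split $R$ into its entries with $|\rho_{jk}|>\rho_0$, including the diagonal, and the rest. The first part has absolute row sums at most $1+\Gamma_p\le Q$. For the second part we use the Frobenius norm. Thus
$$\|A_u\|_{\rm op}\le Q\|u'\|_\infty+\Big(\sum_{|\rho_{jk}|\le\rho_0}\rho_{jk}^2|u'(T_j)u'(T_k)|\Big)^{1/2}.$$
Lemma 1(i) and (11) give $\mathbb E\|A_u\|_{\rm op}^2\le C\Lambda^2(Q^2+ps_pa_i^{1+\kappa})$. The same bounds hold with $u$ and $v$ interchanged. By the Cauchy–Schwarz inequality,
$$\mathbb E|\tau_{ii'}-\mathbb E\tau_{ii'}|\le C\Lambda^2\sqrt{s_p}\,\Big(\frac Q{\sqrt{pa_-}}+\sqrt{s_p}\,a_+^{\kappa/2}\Big).$$
Substituting this into (12) proves the theorem. ∎

## 9. Proof of Theorem 2

Let $\mathcal I_l$ be the partition of $(0,a]$ into $2^l$ equal intervals. Put $X(I)=\sum_j(1_I(U_j)-|I|)$ and $D_l=\max_{I\in\mathcal I_l}|X(I)|$. Let $l_1=\lfloor\frac23\log_2(pa)\rfloor$ and $l_0=l_1\wedge\lfloor\log_2(1/h)\rfloor$.

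Round each point down to the successive dyadic grids. Consecutive roundings differ by at most one interval. So do the level-$l_0$ roundings of two points at distance at most $ha$. By monotonicity of $N$, the last rounding changes $X$ by at most $D_{l_1}+pa2^{-l_1}$. Hence
$$\omega(a,h)\le4\sum_{l=l_0}^{l_1}D_l+4(pa)^{1/3}.\tag{$*$}$$
Since $\kappa\le1/3$, it suffices to prove
$$\mathbb ED_l^2\le CQpa\,2^{-\kappa l}+CQ^2(l+1)^22^l.\tag{$**$}$$

Fix $l$ and put $K=Q2^{l/2}$. Write $R=R_1+R_2$, where $R_1$ and $R_2$ are the spectral parts with eigenvalues at most $K$ and greater than $K$. Accordingly, $T=V+W$ with independent $V\sim N(0,R_1)$ and $W\sim N(0,R_2)$.

Let $\mathcal B=\{j:\operatorname{var}W_j>1/2\}$. Since $\operatorname{tr}R_2\le ps_p/K$, we have $|\mathcal B|\le2p2^{-l/2}$. With $q_j=\mathbb P(U_j\in I\mid W)$, decompose $X(I)=X_1(I)+X_2(I)+X_3(I)$, where
$$X_1=\sum_{j\in\mathcal B}(1_I(U_j)-|I|),\qquad X_2=\sum_{j\notin\mathcal B}(q_j-|I|),\qquad X_3=\sum_{j\notin\mathcal B}(1_I(U_j)-q_j).$$

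#### Step 1: The terms $X_1$ and $X_2$

A pair with $|\rho_{jk}|>\rho_0$ has covariance at most $|I|$. Applying Lemma 1(ii) to the other pairs,
$$\mathbb EX_1(I)^2\le Q|\mathcal B||I|+4ps_p|I|^{1+\kappa}.$$

Let $V'$ be an independent copy of $V$. Then $\operatorname{cov}(q_j,q_k)$ equals the covariance of the same even indicator evaluated at $V_j+W_j$ and at $V_k'+W_k$. These are standard normal with correlation $(R_2)_{jk}$, which is at most $1/2$ in absolute value for $j,k\notin\mathcal B$. Lemma 1(ii) gives
$$\mathbb EX_2(I)^2\le4\|R_2\|_F^2|I|^{1+\kappa}\le4ps_p|I|^{1+\kappa}.$$
Summing over $I$ gives $\mathbb E\max_I(X_1^2+X_2^2)\le CQpa\,2^{-\kappa l}$.

#### Step 2: The term $X_3$

We use Theorem 1(i) of Chen, Dafnis and Paouris (2015). It states that if a centered Gaussian vector $(V_j)$ has covariance at most $q\operatorname{diag}(\operatorname{var}V_j)$, then
$$\mathbb E\prod_j\varphi_j(V_j)\le\prod_j\big(\mathbb E\varphi_j(V_j)^q\big)^{1/q}$$
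for all nonnegative measurable $\varphi_j$. It applies to $(V_j)_{j\notin\mathcal B}$ with $q=2K$.

Let $\mu=pa2^{-l}+\max_I|X_2(I)|$, which bounds $\sum_{j\notin\mathcal B}q_j$. Since $e^x-1-x\le x^2$ for $|x|\le1$,
$$\mathbb E[e^{tX_3(I)}\mid W]\le e^{2K\mu t^2},\qquad|t|\le1/(2K).$$
Chernoff's bound and a union bound over the $2^l$ intervals give
$$\mathbb E[\max_IX_3^2\mid W]\le CK\mu(l+1)+CK^2(l+1)^2\le CKpa2^{-l}(l+1)+CK^2(l+1)^2+\max_IX_2^2.$$
Together with Step 1, this proves $(**)$. ∎

## 10. Proofs of Lemmas 1–4

### 10.1. Proof of Lemma 1

Part (i) is the two-function form of the hypercontractive inequality of Nelson (1973). In orthonormal Hermite coefficients, Mehler's formula reads $\operatorname{cov}(f(Z),g(Z'))=\sum_{k\ge1}\rho^k\hat f_k\hat g_k$. This gives (iii).

For even functions the sum starts at $k=2$. It is therefore at most
$$(\rho/\bar\rho)^2\Big(\sum_k\bar\rho^k\hat f_k^2\Big)^{1/2}\Big(\sum_k\bar\rho^k\hat g_k^2\Big)^{1/2}$$
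in absolute value. By (i), $\sum_k\bar\rho^k\hat f_k^2\le\|f\|_{1+\bar\rho}^2$, and likewise for $g$. This gives (ii). ∎

### 10.2. Proof of Lemma 2

We may assume $c\le1/4$. Take $B=3/c$ and $h=L^{-B}$. The intersection of $[\alpha_1,\alpha_2]$ with $[a_-,a_+]$ is admissible with the same width. By (c), it suffices to treat this intersection.

Cover it by $m\le2L^{B+1}$ cells whose right endpoints $a_i$ lie in it. By (a), summed over the $O(L)$ dyadic values $a\in[a_-,1]$,
$$\mathbb E\max_a\frac{\omega(a,h)^2}{pa}\le CL^{3-2cB}=CL^{-3}.$$
So by (4), the supremum of $\mathrm{HC}$ equals $(1+O(h))\max_iF_i+O_{\mathbb P}(1/L)$.

Let $B^0$ be a Brownian bridge. The process $\sqrt p\,B^0$ also satisfies (a), and its smoothed version has the law of $G^0$. So the same relation holds between $\sup B^0(\alpha)/\sqrt{\alpha(1-\alpha)}$ and $\max_iG_i^0$.

This last supremum is that of a stationary Gaussian process with covariance $e^{-|t|/2}$ over an interval of length $(r+o(1))L$. It satisfies (2) by the theorem of Darling and Erdős (1956); see also Theorem 12.3.5 of Leadbetter, Lindgren and Rootzén (1983). Hence $\max_iG_i^0$ satisfies (2).

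Finally, $\psi(x)=\prod_i\eta(L(x_i-u))$ lies between the indicators of $\{\max_ix_i\le u\}$ and $\{\max_ix_i\le u+1/L\}$. So (b) transfers the limit to $\max_iF_i$. ∎

### 10.3. Proof of Lemma 3

Let $S_j=\sum_iY_{ij}$, $V_j^2=\sum_iY_{ij}^2$ and $\alpha=\pi_0(\lambda)$. Then
$$\{U_j\le\alpha\}=\{|S_j|/V_j\ge x_\lambda\},\qquad x_\lambda=\lambda\sqrt{n/(n-1+\lambda^2)}.\tag{13}$$
Under (5), the theorem of Jing, Shao and Wang (2003) states that
$$\mathbb P(|S_j|/V_j\ge x)=\pi_0(x)\big(1+O((1+x)^{2+\delta}n^{-\delta/2})\big),\qquad0\le x\le cn^{\delta/(4+2\delta)}.\tag{14}$$
Since $\lambda\le2\sqrt L$ and $\pi_0(x_\lambda)=\alpha(1+O(L^2/n))$, part (i) follows.

For (ii) we may assume $x=x_\lambda\ge1$. Fix a small $\zeta>0$. Truncate the observations at $\tau=\zeta\sqrt n/x$, and let $\hat S_j$ be the truncated sum.

Since $n\mathbb P(|Y_{1j}|>\tau)\to0$ uniformly, the probability that at least $\zeta^2x^2$ terms are removed is at most $e^{-x^2}$ for large $n$. Hoeffding's inequality, applied to $Y_{ij}^2$ truncated at a large constant, gives $\mathbb P(V_j\le(1-\zeta)\sqrt n)\le e^{-cn}\le e^{-x^2}$. Outside these two events, $|S_j-\hat S_j|\le\zeta xV_j$. So $U_j\le\alpha$ implies $|\hat S_j|\ge(1-\zeta)^2x\sqrt n$.

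If this happens for both $j$ and $k$, then $|\hat S_j\pm\hat S_k|\ge2(1-\zeta)^2x\sqrt n$ for one of the two signs. These sums have mean $o(x\sqrt n)$ and variance at most $(2+2\rho_1+o(1))n$. Their centered terms are bounded by $4\tau$. Bernstein's inequality bounds the probability by
$$4\exp\big(-(1-C\zeta)x^2/(1+\rho_1)\big).$$
Since $e^{-x^2/2}\le C(1+\lambda)\alpha$ and $2/(1+\rho_1)>1+\vartheta$, a small enough $\zeta$ gives (ii). ∎

### 10.4. Proof of Lemma 4

#### Step 1: Covariances and blocks

Let $I,J\subset(0,a]$ be intervals, with $a\ge1/p$. For $j\ne k$,
$$|\operatorname{cov}(1_I(U_j),1_J(U_k))|\le|I|\wedge Cw_{|j-k|},\qquad w_k=k^{-b}\wedge a^{1+\vartheta}.$$
For $t\in\{1/4,1/2\}$ we have $\sum_kw_k^t\le Ca^{(1+\vartheta)(t-1/b)}$, and $(1+\vartheta)/b\le\vartheta/4$. Hence
$$\sum_{k\ne j}|\operatorname{cov}(1_I(U_j),1_J(U_k))|\le C\min\big\{|I|^{3/4}a^{1/4},\ |I|^{1/2}a^{1/2+\vartheta/4}\big\}.\tag{15}$$

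Split the indices into alternating long and short blocks of lengths $M_1=\lceil p^{\vartheta/3}\rceil$ and $M_2=\lceil p^{\vartheta/4}\rceil$. The coupling lemma of Berbee (1979) replaces each block by a copy independent of the earlier blocks of the same type, with failure probability at most $\beta(M_2)$ per block. Since $p\beta(M_2)\to0$, we may assume that the long blocks are independent and that the short blocks are independent. Laws within blocks are unchanged.

#### Step 2: Conditions (a) and (c)

We use the notation of Section 9. Consider the blocks of one type. Let $N_e(I)$ count the $p$-values of block $e$ that lie in $I$, and let $\xi_e(I)$ be its centered version. By (15), $\sum_e\mathbb E\xi_e(I)^2\le Cpa2^{-3l/4}$ for $I\in\mathcal I_l$.

For an integer $0\le N\le M_1$ we have $N^4\le N+3M_1^2N(N-1)$. Therefore
$$\sum_e\sum_{I\in\mathcal I_l}\mathbb E\xi_e(I)^4\le16\sum_e\mathbb EN_e((0,a])^4\le C(pa+pM_1^3a^{1+\vartheta})\le C(pa)^{1+\vartheta}.\tag{16}$$
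Expand the fourth moment of the independent sum, sum over $I$, and combine the two types of blocks. This gives $\mathbb ED_l^4\le C(pa)^2(2^{-l/2}+(pa)^{\vartheta-1})$. By $(*)$,
$$\|\omega(a,h)\|_4\le C\sqrt{pa}\,(h^c+(pa)^{-c}).$$
This proves (a) of Lemma 2.

Taking $h=1$ shows that the supremum of $|\mathrm{HC}|$ over any $k$ dyadic blocks in $[1/(2p),3/4]$ is $O_{\mathbb P}(k^{1/4})$. This gives the last claim of the lemma. It also gives (c) for $a_-=L^A/p$ and $a_+=L^{-A}$, with any fixed $A$.

#### Step 3: Condition (b)

By (15), the short blocks contribute variance $O(p^{-\vartheta/12})$ to each $F_i$. Removing them changes $\mathbb E\psi(F)$ by $o(1)$.

Let $\zeta_{e,i}$ be the contribution of the long block $e$ to $F_i$. By (15), the vector $\sum_e\zeta_e$ has covariance $\Sigma^0+O(a_+^{\vartheta/4}+p^{-\vartheta/12})$ entrywise. By (16) and the Cauchy–Schwarz inequality, $\sum_e\mathbb E|\zeta_{e,i}|^3\le C(pa_-)^{-(1-\vartheta)/2}$.

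Lindeberg's replacement method, followed by Gaussian interpolation between the two covariance matrices, gives
$$|\mathbb E\psi(F)-\mathbb E\psi(G^0)|\le CL^3m^3\big(L^{-A(1-\vartheta)/2}+L^{-A\vartheta/4}\big)+o(1).$$
This tends to zero when $A$ is large in terms of $B$. Lemma 2 completes the proof. ∎
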